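\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,bm,enumitem,a4wide,parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbbm 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sS}{\mathsf S}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Conditions for mean convergence of trimmed Birkhoff sums]
{Necessary and sufficient conditions for mean convergence of intermediately trimmed Birkhoff sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

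\begin{abstract}
We characterise the non-negative observables whose normed intermediately trimmed Birkhoff sums converge in $\mathcal L^p$ for every trimming sequence. The standing hypothesis is a uniform ergodic theorem for level sets. It holds in the usual spectral gap setting, and also for every ergodic process with one finite $\bm\psi$-mixing coefficient. It follows that the mean convergence theorem of Kesseb\"ohmer and Schindler is true without a spectral gap, in every $\mathcal L^p$ with $p<\infty$, and for exactly those distributions whose trimmed mean satisfies a doubling condition. With a spectral gap and no $\bm\psi$-mixing assumption we find the critical value of $p$ and the optimal rate of convergence. For an expanding circle map and a pole of order greater than one, mean convergence holds for all trimming sequences if and only if the pole satisfies a Diophantine condition.
\end{abstract}
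\maketitle

\section{Introduction and statement of main results}

Let $T$ be a measure preserving transformation of a probability space $(\Omega,\mathcal A,\mu)$, let $\chi\colon\Omega\to\mathbb R_{\ge0}$ be measurable, and put $X_k\coloneqq\chi\circ T^{k-1}$. For ergodic $T$ and integrable $\chi$ the averages $(X_1+\dots+X_n)/n$ converge almost surely and in mean. For non-integrable $\chi$ no choice of norming constants gives a strong law of large numbers, by a theorem of Aaronson \cite{Aa}. The classical remedy is to discard the largest summands. Let $\sM_n^1\ge\dots\ge\sM_n^n$ be the values $X_1,\dots,X_n$ in decreasing order, set $\sM_n^j\coloneqq0$ for $j>n$, and define
\[
 \sS_n^b\chi\coloneqq\sum_{j>b}\sM_n^j .
\]
In this paper a \emph{trimming sequence} is a sequence $(b_n)$ of natural numbers with $b_n\to\infty$ and $b_n=o(n)$. The sums $\sS_n^{b_n}\chi$ are then said to be \emph{intermediately trimmed}.

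Kesseb\"ohmer and Schindler proved strong laws for these sums in \cite{KS19}, and they took up convergence in mean in \cite{KS20}. Their main result \cite[Theorem 1.5]{KS20} has three hypotheses:
\begin{itemize}
\item the transfer operator has a spectral gap on a Banach algebra in which the level sets and truncations of $\chi$ are controlled (Property $\mathfrak D$ below);
\item some $\bm\psi$-mixing coefficient of $(X_k)$ is smaller than one;
\item $\mu(\chi>t)=t^{-\alpha}L(t)$ with $0<\alpha<1$ and $L$ slowly varying.
\end{itemize}
The conclusion is that $\sS_n^{b_n}\chi/d_n\to1$ in $\mathcal L^1$ for every trimming sequence, with explicit $d_n$. They also showed that the second hypothesis cannot simply be omitted: over the doubling map, a pole at the fixed point makes the trimmed sums non-integrable \cite[Theorem 1.10]{KS20}.

Our aim is to replace these sufficient conditions by necessary and sufficient ones. We work under a weak assumption on the dependence, Property $\mathfrak E$, and assume nothing about the shape of the tail. Theorem \ref{thm: all} shows that $\mathcal L^p$-convergence for all trimming sequences is equivalent to two conditions: a doubling condition on the distribution of $\chi$, and a moment bound for one order statistic of fixed rank.

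This has two consequences for the theorem just quoted. First, by Theorem \ref{thm: psi}, its first hypothesis can be reduced to ergodicity, its second to the finiteness of one coefficient, and its third to the doubling condition, which is necessary. At the same time the conclusion holds in every $\mathcal L^p$, $p<\infty$. Second, if one keeps the spectral gap and drops the $\bm\psi$-mixing hypothesis, then there is an explicit critical value of $p$ (Theorem \ref{thm: kappa}). We compute it for poles over expanding circle maps (Theorem \ref{thm: circle}). For a single pole all $\bm\psi$-mixing coefficients are infinite, and yet mean convergence fails only if the pole lies in a set of Hausdorff dimension zero.

For i.i.d.\ variables, intermediately trimmed strong laws follow from work of Haeusler and Mason \cite{HM}; see \cite{CS,KSiid} for tails that are not regularly varying. The limit distributions were found by Cs\"org\H o, Horv\'ath and Mason \cite{CHoM}, Cs\"org\H o, Haeusler and Mason \cite{CHaM}, and Griffin and Pruitt \cite{GP}. In view of these papers we claim no novelty for statements on convergence in probability in the i.i.d.\ case. The first two moments of i.i.d.\ trimmed means are studied, under further hypotheses, in \cite{Gr}.

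For dependent variables, Aaronson and Nakada \cite{AN} treated the removal of a fixed number of terms under $\bm\psi$-mixing. The effect of a pole at a fixed point on strong laws was analysed by Haynes \cite{Ha} and Schindler \cite{Sc}. More recently, Auer and Schindler \cite{AS} obtained trimmed laws for poles over irrational rotations, with uniform convergence under arithmetic conditions. Auer and Liu \cite{AL} proved strong laws and distributional limits for a pole at a slowly recurrent point of an exponentially mixing system. Almost sure and distributional limits give no upper bounds on moments, as the example in \cite{KS20} shows. To our knowledge, \cite[Theorem 1.5]{KS20} has remained the most general result on mean convergence for mixing systems.

As in \cite{KS19,KS20}, we control the trimmed sum through the numbers of exceedances of given levels. We do so by an exact integral formula, of the kind used in the empirical process approach to trimming \cite{CHaM}. The spectral method of \cite{KS19} is replaced by a stopping time argument in the manner of Khas'minskii \cite{Kh} and a martingale approximation in the manner of Gordin \cite{Go}. The main observation is that, above the level $t$ at which $n\mu(\chi>t)$ falls to one, the tail of $\sM_n^j$ is halved whenever $j$ increases by a fixed amount. This remains true when large values cluster, and it is the reason why one fixed rank decides the question for all trimming sequences.

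\subsection{Basic setting}

We assume throughout that $\chi$ is not essentially bounded. We write $|\cdot|_p$ for the norm of $\mathcal L^p(\mu)$ and $\E$ for (conditional) expectation. For $t\ge0$ and $0<u\le1$ let
\[
 G(t)\coloneqq\mu(\chi>t),\qquad
 Q(u)\coloneqq\inf\{t\ge0\colon G(t)\le u\},\qquad
 H(u)\coloneqq\int_u^1Q(v)\dd v .
\]
Then $t<Q(u)$ if and only if $G(t)>u$. Hence $H(u)=\int_0^\infty(G(t)-u)_+\dd t$, which is finite, and positive for $u<G(0)$. Our norming constants are
\[
 d(n,b)\coloneqq n\,H(b/n),\qquad d_n\coloneqq d(n,b_n).
\]
The first property concerns only the distribution of $\chi$.

\begin{Def}[Property $\mathfrak H$]
Property $\mathfrak H$ holds if $\limsup_{u\to0}H(u/2)/H(u)<\infty$.
\end{Def}

The second concerns the dependence. For $n\ge0$ let
\[
 \sN_n(t)\coloneqq\#\{1\le k\le n\colon X_k>t\},\qquad \cG_n\coloneqq\sigma(X_k\colon k>n).
\]

\begin{Def}[Property $\mathfrak E$]
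For $\lambda>0$ set
\[
 \omega(\lambda)\coloneqq\sup\left\{\bigl|\E(\sN_n(t)\mid\cG_n)-nG(t)\bigr|_\infty\colon n\in\N,\ t\ge0,\ nG(t)\le\lambda\right\}.
\]
Property $\mathfrak E$ holds if $\omega(\lambda)=o(\lambda)$ as $\lambda\to\infty$. In this case we put
\[
 \varepsilon(b)\coloneqq\sup_{\lambda\ge b}\left(\frac{1+\omega(\lambda)}{\lambda}\right)^{1/2}.
\]
\end{Def}

Under Property $\mathfrak E$ the non-decreasing function $\omega$ is finite everywhere, and $b^{-1/2}\le\varepsilon(b)\to0$. If $\omega$ is bounded, then $\varepsilon(b)=O(b^{-1/2})$.

We next recall the two dependence conditions used in \cite{KS20}.

\begin{Def}[Property $\mathfrak D$, {\cite{KS19,KS20}}]
Property $\mathfrak D$ holds if $\mu$ is mixing and there is a Banach algebra $(\mathcal F,\|\cdot\|)$ of measurable functions, containing the constants and with $\|\cdot\|\ge|\cdot|_\infty$, such that
\begin{itemize}
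\item the transfer operator $\widehat T$ of $(T,\mu)$ is bounded on $\mathcal F$ and has a spectral gap there;
\item for some $K_1$ and all $t\ge0$ we have $\|\chi\one_{\{\chi\le t\}}\|\le K_1t$ and $\|\one_{\{\chi>t\}}\|\le K_1$.
\end{itemize}
\end{Def}

By the spectral gap, $\widehat T^k$ converges exponentially fast in operator norm to $f\mapsto\int f\dd\mu$. Moreover, $\E(f\mid T^{-k}\mathcal A)=(\widehat T^kf)\circ T^k$ and $\cG_k\subset T^{-k}\mathcal A$. So Property $\mathfrak D$ yields $K>0$ and $\theta\in(0,1)$ with
\begin{equation}\label{eq: exp}
 \bigl|\E(\one_{\{\chi>t\}}\mid\cG_k)-G(t)\bigr|_\infty\le K\theta^k\qquad\text{for all }t\ge0,\ k\in\N .
\end{equation}
This is the only consequence of Property $\mathfrak D$ that we use. (The supremum over $t$ of the left-hand side is a time-reversed form of the $\phi$-dependence coefficient of Dedecker and Prieur \cite{DP}.) Summing over $k$ and using stationarity gives $\omega\le K/(1-\theta)$. Thus Property $\mathfrak D$ implies Property $\mathfrak E$ with bounded $\omega$.

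\begin{Def}
For $r\in\N$ the \emph{$\bm\psi$-mixing coefficient} $\bm\psi(r)\in[0,\infty]$ is the supremum of
\[
 \left|\frac{\mu(A\cap B)}{\mu(A)\mu(B)}-1\right|
\]
over all $k\in\N$ and all sets $A\in\sigma(X_1,\dots,X_k)$ and $B\in\sigma(X_j\colon j\ge k+r)$ of positive measure.
\end{Def}

\subsection{Main results}

We begin with the characterisation.

\begin{thm}\label{thm: all}
Assume Property $\mathfrak E$ and let $1\le p<\infty$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it: a} For every trimming sequence $(b_n)$ there are $c_n>0$ such that $\sS_n^{b_n}\chi/c_n\to1$ in $\mathcal L^p$.
\item\label{it: b} Property $\mathfrak H$ holds, and there is $m\in\N$ such that $|\sM_n^m|_p=O(nH(1/n))$ as $n\to\infty$.
\item\label{it: c} There are $C,b_0>0$ and $u_0\in(0,G(0))$ such that
\[
 \left|\frac{\sS_n^b\chi}{d(n,b)}-1\right|_p\le C\,\varepsilon(b)\qquad\text{for all }b,n\in\N\text{ with }b_0\le b\le u_0n .
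\]
\end{enumerate}
Moreover, statement \ref{it: a} with convergence in probability in place of $\mathcal L^p$-convergence is equivalent to Property $\mathfrak H$.
\end{thm}

For a single trimming sequence, the criterion is that the largest remaining summand be negligible.

\begin{thm}\label{thm: one}
Assume Properties $\mathfrak E$ and $\mathfrak H$, let $1\le p<\infty$, and let $(b_n)$ be a trimming sequence. Then $\sS_n^{b_n}\chi/d_n\to1$ in probability. The convergence holds in $\mathcal L^p$ if and only if $|\sM_n^{b_n+1}|_p=o(d_n)$.
\end{thm}

The next theorem contains \cite[Theorem 1.5]{KS20}. It involves no Banach space and no regularity of $\chi$.

\begin{thm}\label{thm: psi}
Let $T$ be ergodic and let $\bm\psi(r)<\infty$ for some $r\in\N$. Then Property $\mathfrak E$ holds. If Property $\mathfrak H$ holds, then for every trimming sequence and every $1\le p<\infty$,
\[
 \left|\frac{\sS_n^{b_n}\chi}{d_n}-1\right|_p=O(\varepsilon(b_n))=o(1).
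\]
If Property $\mathfrak H$ fails, then there is a trimming sequence for which no norming gives convergence to $1$, even in probability.
\end{thm}

\begin{Rem}\label{rem: tails}
Property $\mathfrak H$ holds whenever $Q(u/2)=O(Q(u))$ as $u\to0$, since $H(u/2)\le H(u)+uQ(u/2)$ and $uQ(2u)\le H(u)$. In particular it holds if $\limsup_{t\to\infty}G(st)/G(t)<1$ for some $s>1$. This covers all tails comparable to a regularly varying function of negative index, for instance the index $-1$ and the St.\ Petersburg distribution. If $G(t)=t^{-\alpha}L(t)$ with $0<\alpha<1$ and $L$ slowly varying, then Karamata's theorem and asymptotic inversion \cite[Sections 1.5.6 and 1.5.7]{BGT} give
\[
 d_n\sim\frac{\alpha}{1-\alpha}\,b_n\,Q\left(\frac{b_n}{n}\right)
 \sim\frac{\alpha}{1-\alpha}\,n^{1/\alpha}\,b_n^{1-1/\alpha}\,\bigl(L^{-1/\alpha}\bigr)^{\#}\left(\Bigl(\frac n{b_n}\Bigr)^{1/\alpha}\right),
\]
where $\#$ denotes the de Bruijn conjugate. The right-hand side is the norming sequence of \cite{KS20}.
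\end{Rem}

\begin{Rem}
We always have $\omega\le\sum_k\min\{1,\bm\psi(k)\}$. So the rate in Theorem \ref{thm: psi} is $O(b_n^{-1/2})$ if this series converges, and also under Property $\mathfrak D$. This order cannot be improved in general. Indeed, for i.i.d.\ variables with $G(t)=t^{-\alpha}$ for $t\ge1$ and $0<\alpha<1$, the trimmed sums have a non-degenerate normal limit after centring and division by $d_nb_n^{-1/2}$; see \cite{CHoM,CHaM}, and \cite{AL} for a dynamical counterpart.
\end{Rem}

We now keep the spectral gap and assume nothing about $\bm\psi$. What matters then is the probability of a cluster of large values in a short time window. With $\ell_t\coloneqq\lceil(\log t)^2\rceil$ and $-\log0\coloneqq\infty$, define
\[
 \kappa\coloneqq\sup_{m\in\N}\ \liminf_{t\to\infty}\frac{-\log\mu\left(\sN_{\ell_t}(t)\ge m\right)}{\log t}\in[0,\infty].
\]

\begin{thm}\label{thm: kappa}
Assume Property $\mathfrak D$, or only \eqref{eq: exp}, together with Property $\mathfrak H$. Let $1\le p<\infty$.
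\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p<\kappa$, then $|\sS_n^{b_n}\chi/d_n-1|_p=O(b_n^{-1/2})$ for every trimming sequence.
\item If $p>\kappa$, then there is a trimming sequence for which no norming gives convergence to $1$ in $\mathcal L^p$.
\end{enumerate}
\end{thm}

At $p=\kappa$ this theorem makes no assertion, and one has to use Theorem \ref{thm: all}.

For our main example let $T$ be a $\mathcal C^2$ map of the circle $\TT=\mathbb R/\mathbb Z$ with $\min|T'|>1$, and let $\mu$ be its absolutely continuous invariant probability measure.

\begin{Def}
A point $z\in\TT$ is \emph{Diophantine} for $T$ if there is $a>0$ such that $\dist(T^kz,z)\ge e^{-ak}$ for all $k\in\N$.
\end{Def}

\begin{thm}\label{thm: circle}
Let $z_1,\dots,z_q\in\TT$ be distinct, let $\alpha_1,\dots,\alpha_q>0$, and let $\chi(x)=\sum_{i=1}^q\dist(x,z_i)^{-1/\alpha_i}$ away from the poles. Then Properties $\mathfrak D$ and $\mathfrak H$ hold and
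\[
 \kappa=\min\{\alpha_i\colon z_i\text{ is not Diophantine}\},\qquad\text{where }\min\emptyset\coloneqq\infty .
\]
In particular, for $\chi=\dist(\cdot,z)^{-1/\alpha}$ with $0<\alpha<1$, mean convergence holds for every trimming sequence if and only if $z$ is Diophantine. It then holds in every $\mathcal L^p$, $p<\infty$, with rate $O(b_n^{-1/2})$.
\end{thm}

\begin{Rem}\label{rem: circle}
The points that are not Diophantine form a dense $G_\delta$ set of Hausdorff dimension zero. For $\chi=\dist(\cdot,z)^{-1/\alpha}$ we have $\bm\psi(r)=\infty$ for all $r$ and all $z$, so none of these observables is covered by \cite[Theorem 1.5]{KS20}.
\end{Rem}

\begin{Ex}
For the doubling map, $\dist(T^kz,z)$ is the distance from $(2^k-1)z$ to $\mathbb Z$. Hence $1/2$ is Diophantine, and so is every irrational that is not a Liouville number. For $\chi=\dist(\cdot,1/2)^{-2}$ we therefore have $\kappa=\infty$. Adding the integrable function $\dist(\cdot,0)^{-1/s}$ with $s>1$ leaves the asymptotics of $G$ unchanged but gives $\kappa=s$. Thus every critical exponent in $(1,\infty]$ occurs for the same map and the same tail asymptotics.
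\end{Ex}

\section{Proofs of main theorems}

Theorems \ref{thm: all} and \ref{thm: one} are proved in Section \ref{sec: general}. Sections \ref{sec: psi}, \ref{sec: kappa} and \ref{sec: circle} deduce the other three theorems, and Section \ref{sec: remark} treats Remark \ref{rem: circle}. The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the system, on $\chi$ and on $p$, but never on $n$, $b$ or $t$. We write $a_n\coloneqq Q(1/n)$.

We first collect some elementary estimates. Since $Q$ is non-increasing,
\begin{equation}\label{eq: QH}
 \int_0^{Q(u)}G(t)\dd t=H(u)+uQ(u)\le2H(u/2).
\end{equation}
Suppose that Property $\mathfrak H$ holds. Iterating it and using \eqref{eq: QH}, we find $u_0\in(0,G(0))$ and $\beta>0$ such that
\begin{equation}\label{eq: growth}
 H(u/s)\le Cs^\beta H(u)\quad\text{and}\quad Q(u/s)\le Cs^\beta\,\frac{H(u)}u\qquad\text{for }0<u\le u_0,\ s\ge1 .
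\end{equation}
The intervals $[Q(2^{-k}/n),Q(2^{-k-1}/n))$, $k\ge0$, cover $[a_n,\infty)$, and $nG\le2^{-k}$ on the $k$th of them. So for a fixed integer $j>\beta p$ and all $n\ge1/u_0$,
\begin{equation}\label{eq: tail integral}
 a_n^p+\int_{a_n}^\infty pt^{p-1}(nG(t))^j\dd t
 \le a_n^p+\sum_{k\ge0}2^{-kj}\,Q(2^{-k-1}/n)^p\le C\,(nH(1/n))^p .
\end{equation}

\subsection{Proof of Theorems \ref{thm: all} and \ref{thm: one}}\label{sec: general}

Both theorems rest on the following two lemmas.

\begin{lemma}\label{lem: main}
Assume Properties $\mathfrak E$ and $\mathfrak H$, let $1\le p<\infty$, and let $u_0$ be as in \eqref{eq: growth}. There is $b_0$ with the following property. If $b_0\le b\le u_0n$ and $d=d(n,b)$, then there is a level $\tau\le Cd/b$ such that the event $\Phi\coloneqq\{\sM_n^{b+1}>\tau\}$ satisfies
\begin{equation}\label{eq: good event}
 \mu(\Phi)\le Ce^{-cb}\qquad\text{and}\qquad\left|\left(\frac{\sS_n^b\chi}{d}-1\right)\one_{\Omega\setminus\Phi}\right|_p\le C\varepsilon(b).
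\end{equation}
Furthermore, with constants independent of $m$,
\begin{equation}\label{eq: main}
 \left|\frac{\sS_n^b\chi}{d}-1\right|_p\le C\varepsilon(b)+Ce^{-c(b-m)}\,\frac{|\sM_n^m|_p}{d}\qquad\text{for }1\le m\le b+1 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem: necessity}
Assume that Property $\mathfrak E$ holds and Property $\mathfrak H$ fails. Then there is a trimming sequence $(b_n)$ such that $\sS_n^{b_n}\chi/c_n$ does not tend to $1$ in probability for any positive sequence $(c_n)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: one}]
Convergence in probability follows from \eqref{eq: good event}. The condition on $\sM_n^{b_n+1}$ is sufficient for $\mathcal L^p$-convergence by \eqref{eq: main} with $m=b_n+1$. For the converse, note that $\sM_n^{b+1}\le\tau+\sS_n^b\chi\cdot\one_\Phi$. Hence
\[
 \frac{|\sM_n^{b+1}|_p}{d}\le\frac Cb+\left|\frac{\sS_n^b\chi}{d}-1\right|_p+\mu(\Phi)^{1/p},
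\]
and for $b=b_n$ the right-hand side tends to zero if $\mathcal L^p$-convergence holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all}]
The last assertion follows from Theorem \ref{thm: one} and Lemma \ref{lem: necessity}. Clearly \ref{it: c} implies \ref{it: a}.

Assume \ref{it: b}. If $b_0$ is large and $b_0\le b\le u_0n$, then \eqref{eq: growth} gives $|\sM_n^m|_p\le CnH(1/n)\le Cb^\beta d(n,b)$. As $m$ is fixed, the last term of \eqref{eq: main} is at most $Cb^\beta e^{-cb}\le C\varepsilon(b)$. This is \ref{it: c}.

Assume \ref{it: a}. Property $\mathfrak H$ holds by Lemma \ref{lem: necessity}. For every trimming sequence, the convergence in probability in Theorem \ref{thm: one} forces $c_n\sim d_n$, and the same theorem then gives $|\sM_n^{b_n+1}|_p=o(d_n)$. Suppose that the moment bound in \ref{it: b} fails for every $m$. Then there are $n_1<n_2<\dots$ with $n_m\ge m^2$ and
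\[
 |\sM_{n_m}^{m+1}|_p\ge n_mH(1/n_m)\ge d(n_m,m).
\]
Setting $b_n\coloneqq m$ for $n_m\le n<n_{m+1}$ defines a trimming sequence with $|\sM_n^{b_n+1}|_p\ge d_n$ infinitely often, a contradiction.
\end{proof}

The proofs of the two lemmas require some estimates for the counts $\sN_n(t)$. They are linked to the order statistics by $\{\sM_n^j>t\}=\{\sN_n(t)\ge j\}$.

\begin{lemma}\label{lem: counts}
Assume Property $\mathfrak E$ and put $h\coloneqq\lceil2+2\omega(1)\rceil$ and $\gamma\coloneqq1/(4h)$. Let $n\in\N$, $t\ge0$, $\lambda\coloneqq nG(t)$ and $1\le p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it: halve} If $\lambda\le1$, then $\mu(\sN_n(t)\ge j+h\mid\cG_n)\le\frac12\,\mu(\sN_n(t)\ge j\mid\cG_n)$ for all integers $j\ge0$.
\item\label{it: expmom} $\E e^{\gamma\sN_n(t)}\le e^{2\lambda+1}$ and $|\sN_n(t)|_p\le C(1+\lambda)$.
\item\label{it: conc} If $\lambda\ge1$, then $|\sN_n(t)-\lambda|_p\le C\sqrt{\lambda(1+\omega(\lambda))}$.
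\end{enumerate}
\end{lemma}

\begin{proof}
We write $\sN_k$ for $\sN_k(t)$.

\emph{Proof of \ref{it: halve}}: For $0\le k\le n$ we have $\E(\sN_k\mid\cG_k)\le1+\omega(1)\le h/2$, so
\begin{equation}\label{eq: markov}
 \mu(\sN_k\ge h\mid\cG_k)\le1/2 .
\end{equation}
This settles $j=0$. For $j\ge1$ we locate the $j$th exceedance, counted backwards from time $n$. The event $\{\sN_n\ge j\}$ is the disjoint union of the events
\[
 B_k\coloneqq\{X_k>t,\ \sN_n-\sN_{k-1}=j\}\in\cG_{k-1},\qquad1\le k\le n,
\]
and $\sN_n=j+\sN_{k-1}$ on $B_k$. Since $\cG_n\subset\cG_{k-1}$, \eqref{eq: markov} gives
\[
 \mu(\sN_n\ge j+h\mid\cG_n)=\sum_{k=1}^n\E\bigl(\one_{B_k}\,\mu(\sN_{k-1}\ge h\mid\cG_{k-1})\bigm|\cG_n\bigr)\le\frac12\,\mu(\sN_n\ge j\mid\cG_n).
\]

\emph{Proof of \ref{it: expmom}}: If $kG(t)\le1$, then \ref{it: halve} yields $\mu(\sN_k\ge x\mid\cG_k)\le2^{1-x/h}$ for all $x\ge0$. Therefore
\begin{equation}\label{eq: block}
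 \E(e^{\gamma\sN_k}\mid\cG_k)\le1+\int_0^\infty\gamma e^{\gamma x}\,2^{1-x/h}\dd x=1+\frac{2}{4\log2-1}<e .
\end{equation}
Cut $\{1,\dots,n\}$ into at most $2\lambda+1$ consecutive blocks of length at most $\lfloor1/G(t)\rfloor$. If a block ends at time $k$, then the counts in all later blocks are $\cG_k$-measurable. So we can apply \eqref{eq: block} and stationarity to the blocks from left to right, which gives the first bound. It implies $\mu(\gamma\sN_n>2\lambda+1+x)\le e^{-x}$ for $x\ge0$, and the second bound follows.

\emph{Proof of \ref{it: conc}}: We may assume $p\ge2$. Put $w\coloneqq1+\omega(\lambda)$, so that $1\le w\le C\lambda$ by Property $\mathfrak E$. Choose $0=n_0<\dots<n_J=n$ with $n_j-n_{j-1}\le\lceil w/G(t)\rceil$ and $J\le\lambda/w+1$. Define
\[
 Z_j\coloneqq\E(\sN_n-\lambda\mid\cG_{n_j})=\sN_n-\sN_{n_j}-(n-n_j)G(t)+R_j,
\]
where $R_j\coloneqq\E(\sN_{n_j}\mid\cG_{n_j})-n_jG(t)$ satisfies $|R_j|_\infty\le w$. Then $Z_J,Z_{J-1},\dots,Z_0$ is a martingale with $|Z_J|_\infty\le w$ and $Z_0=\sN_n-\lambda$. Since $(n_j-n_{j-1})G(t)\le2w$, stationarity and \ref{it: expmom} give $|Z_{j-1}-Z_j|_p\le Cw$. Burkholder's square function inequality \cite{Bu} and the triangle inequality in $\mathcal L^{p/2}$ now yield
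\[
 |Z_0|_p^2\le C\Bigl(|Z_J|_p^2+\sum_{j=1}^J|Z_{j-1}-Z_j|_p^2\Bigr)\le C(J+1)w^2\le C\lambda w .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: main}]
Since $(\sN_n(t)-b)_+=\sum_{j>b}\one_{\{\sM_n^j>t\}}$, we have
\begin{equation}\label{eq: layer}
 \sS_n^b\chi=\int_0^\infty(\sN_n(t)-b)_+\dd t,\qquad\text{while}\qquad d=\int_0^\infty(nG(t)-b)_+\dd t .
\end{equation}
Put $\delta\coloneqq\gamma/4$, $b_0\coloneqq1/\delta$ and $\tau\coloneqq Q(\delta b/n)$. Then $\tau\le a_n$, and \eqref{eq: growth} with $u=b/n$ gives
\begin{equation}\label{eq: levels}
 \tau\le Cd/b,\qquad a_n\le Cb^\beta d .
\end{equation}
We have $nG(t)>\delta b\ge1$ for $t<\tau$, and $nG(t)\le\delta b<b$ for $t\ge\tau$. Splitting the integrals in \eqref{eq: layer} at $\tau$ and $a_n$, we obtain $|\sS_n^b\chi-d|\le I_1+I_2+I_3$ with
\[
 I_1\coloneqq\int_0^\tau|\sN_n(t)-nG(t)|\dd t,\qquad
 I_2\coloneqq a_n(\sN_n(\tau)-b)_+,\qquad
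 I_3\coloneqq\sum_{j>b}(\sM_n^j-a_n)_+ .
\]
Both $I_2$ and $I_3$ vanish outside $\Phi=\{\sN_n(\tau)>b\}$. The lemma is therefore a consequence of three statements:
\begin{enumerate}[label=(\Alph*)]
\item\label{st: A} $|I_1|_p\le C\varepsilon(b)\,d$.
\item\label{st: B} $\mu(\Phi)\le Ce^{-cb}$ and $|I_2|_p\le C\varepsilon(b)\,d$.
\item\label{st: C} $|I_3|_p\le Ce^{-c(b-m)}|\sM_n^m|_p$ for $1\le m\le b+1$.
\end{enumerate}

\emph{Proof of \ref{st: A}}: For $\lambda\ge\delta b$ we have $1+\omega(\lambda)\le1+\omega(\lambda/\delta)\le\varepsilon(b)^2\lambda/\delta$. So Lemma \ref{lem: counts}\ref{it: conc} gives $|\sN_n(t)-nG(t)|_p\le C\varepsilon(b)\,nG(t)$ for $t<\tau$. By Minkowski's integral inequality, \eqref{eq: QH} and \eqref{eq: growth},
\[
 |I_1|_p\le C\varepsilon(b)\,n\int_0^\tau G(t)\dd t\le C\varepsilon(b)\,nH\left(\frac{\delta b}{2n}\right)\le C\varepsilon(b)\,d .
\]

\emph{Proof of \ref{st: B}}: By Lemma \ref{lem: counts}\ref{it: expmom},
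\[
 \E e^{\gamma(\sN_n(\tau)-b)}\le e^{2\delta b+1-\gamma b}=e^{1-\gamma b/2}.
\]
This bounds $\mu(\Phi)$. As $x_+^p\le Ce^{\gamma x}$ for all real $x$, it also gives, with \eqref{eq: levels},
\[
 |I_2|_p\le Cb^\beta e^{-\gamma b/(2p)}d\le Cb^{-1/2}d\le C\varepsilon(b)\,d .
\]

\emph{Proof of \ref{st: C}}: Let $Y_j\coloneqq(\sM_n^j-a_n)_+$. For $s\ge0$ we have $\{Y_j>s\}=\{\sN_n(a_n+s)\ge j\}$ and $nG(a_n+s)\le1$. So Lemma \ref{lem: counts}\ref{it: halve} gives $\mu(Y_{j+h}>s)\le\frac12\mu(Y_j>s)$, and hence $|Y_{j+h}|_p\le2^{-1/p}|Y_j|_p$. Since $Y_j$ is non-increasing in $j$ and $Y_m\le\sM_n^m$, it follows that
\[
 |Y_j|_p\le2^{-\lfloor(j-m)/h\rfloor/p}\,|\sM_n^m|_p\qquad\text{for }j\ge m .
\]
Summing over $j>b$ proves \ref{st: C}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: necessity}]
We claim that for each $b\in\N$ there are arbitrarily large $n$ such that, for some $s>0$,
\begin{equation}\label{eq: spread}
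 \mu(\sS_n^b\chi\le s)\ge1/4\qquad\text{and}\qquad\mu(\sS_n^b\chi\ge2s)\ge1/4 .
\end{equation}
Granting this, choose such values $n_1<n_2<\dots$ with $n_b\ge b^2$, and put $b_n\coloneqq b$ for $n_b\le n<n_{b+1}$. For $n=n_b$ and any $c_n>0$, the event $\{|\sS_n^{b_n}\chi/c_n-1|<1/5\}$ is disjoint from one of the two events in \eqref{eq: spread}. So it has measure at most $3/4$, which proves the lemma.

To prove the claim, fix $b$. By Lemma \ref{lem: counts}\ref{it: conc} and Markov's inequality there is $\Lambda\ge1$ such that
\begin{equation}\label{eq: Lambda}
 nG(t)\ge\Lambda\quad\text{implies}\quad\mu(\sN_n(t)>b)\ge1/2 .
\end{equation}
Put $\eta\coloneqq1/(32\Lambda)$ and $R\coloneqq128\Lambda$. The ratio $H((1-\eta)v)/H(v)$ is unbounded as $v\to0$, since otherwise iteration would give Property $\mathfrak H$. So there are arbitrarily small $v\le1/16$ with $H((1-\eta)v)>(R+1)H(v)>0$. For such $v$ let $y\coloneqq H(v)/(\eta v)$. By the monotonicity of $Q$,
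\[
 \eta v\,Q((1+\eta)v)\le H(v),\qquad\eta v\,Q((1-\eta)v)\ge H((1-\eta)v)-H(v)>RH(v).
\]
Thus $Q((1+\eta)v)\le y$ and $Q((1-\eta)v)>Ry$. This means that $G$ is almost constant on $[y,Ry]$:
\begin{equation}\label{eq: flat}
 (1-\eta)v<G(Ry)\le G(y)\le(1+\eta)v .
\end{equation}

Let $n$ be the least integer with $\mu(\sN_n(y)>b)\ge1/2$. By Markov's inequality $nG(y)\ge1/2$, so $n\ge1/(4v)$ is as large as we wish. By minimality and \eqref{eq: Lambda} we have $(n-1)G(y)<\Lambda$, so $nG(y)\le2\Lambda$ and $nv\le4\Lambda$. Minimality also gives
\[
 \mu(\sN_n(y)\le b)\ge\mu(\sN_{n-1}(y)\le b)-G(y)\ge3/8 .
\]

By \eqref{eq: flat}, $\mu(\sN_n(Ry)\ne\sN_n(y))\le2\eta nv\le1/4$. Hence
\[
 \mu(\sS_n^b\chi\ge Ry)\ge\mu(\sN_n(Ry)>b)\ge1/4 .
\]
On the event $\{\sN_n(y)\le b\}$, on the other hand, \eqref{eq: layer} gives $\sS_n^b\chi\le V\coloneqq\int_0^y\sN_n(t)\dd t$. Here
\[
 \E V=n\int_0^yG(t)\dd t\le n(H(v)+vy)=(1+\eta)nvy\le8\Lambda y .
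\]
So $\mu(V>64\Lambda y)\le1/8$, and therefore $\mu(\sS_n^b\chi\le64\Lambda y)\ge1/4$. This proves \eqref{eq: spread} with $s=64\Lambda y=Ry/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: psi}}\label{sec: psi}

Put $\Psi\coloneqq1+\bm\psi(r)$. We use only the upper bound $\mu(A\cap B)\le\Psi\mu(A)\mu(B)$ for events separated by $r$ time steps. The main step is a law of large numbers that is uniform in the level. It is related to Bradley's theorem \cite{Br} that, for mixing stationary sequences, the best constant in this upper bound is either always infinite or tends to $1$ with the separation. We give a direct argument which needs only ergodicity.

\begin{lemma}\label{lem: uniform}
Let $T$ be ergodic and $\bm\psi(r)<\infty$. If $\lambda_i\coloneqq n_iG(t_i)\to\infty$, then $|\sN_{n_i}(t_i)/\lambda_i-1|_2\to0$.
\end{lemma}

\begin{proof}
The statement depends only on the law of $(X_k)$. So we may pass to the two-sided stationary extension $(X_k)_{k\in\mathbb Z}$, whose shift $\sigma$ is again ergodic. Let $\mathcal P$ be generated by $(X_k)_{k\le0}$ and $\mathcal R$ by $(X_k)_{k\ge r}$. The joint law of these two sequences is at most $\Psi$ times the product of their laws. This holds on products of cylinder sets by hypothesis, and hence on all measurable sets by the monotone class theorem. The joint law thus has a bounded density with respect to the product. Consequently
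\[
 \Pi\colon\mathcal L^2(\mathcal P)\to\mathcal L^2(\mathcal R),\qquad\Pi f\coloneqq\E(f\mid\mathcal R),
\]
is an integral operator with bounded kernel. In particular it is compact.

Fix $J\in\N$ and put $k_i\coloneqq\lfloor n_i/J\rfloor$ and $\nu_i\coloneqq k_iG(t_i)$, so that $\nu_i\to\infty$. For large $i$ let
\[
 f_i\coloneqq\frac1{\nu_i}\sum_{k=1-k_i}^0\one_{\{X_k>t_i\}}-1\in\mathcal L^2(\mathcal P).
\]
Then $\E f_i=0$. Treating pairs of indices at distance less than $r$ separately gives $\E(f_i+1)^2\le\Psi+2r/\nu_i$, so $|f_i|_2^2\le\Psi$ for large $i$. Also $|f_i\circ\sigma-f_i|_\infty\le1/\nu_i$. Every weak limit point of $(f_i)$ is therefore invariant with mean zero, and vanishes by ergodicity. Hence $f_i\to0$ weakly, and compactness gives $|\Pi f_i|_2\to0$.

For $j\ge1$ the function $f_i\circ\sigma^{jk_i}$ involves only positive indices, so it differs by at most $r/\nu_i$ from an $\mathcal R$-measurable function. It follows that $\E(f_i\cdot f_i\circ\sigma^{jk_i})\to0$. By stationarity,
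\[
 \limsup_{i\to\infty}\left|\frac{\sN_{Jk_i}(t_i)}{J\nu_i}-1\right|_2^2
 =\limsup_{i\to\infty}\Bigl|\frac1J\sum_{j=1}^Jf_i\circ\sigma^{jk_i}\Bigr|_2^2\le\frac\Psi J .
\]
Both $\sN_{n_i}(t_i)-\sN_{Jk_i}(t_i)$ and $\lambda_i-J\nu_i$ lie in $[0,J]$. Hence $\limsup_i|\sN_{n_i}(t_i)/\lambda_i-1|_2^2\le\Psi/J$, and $J$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: psi}]
Let $n'\coloneqq\max\{n-r,0\}$ and $Z\coloneqq\sN_{n'}(t)-n'G(t)$. Then $Z$ differs from $\sN_n(t)-nG(t)$ by at most $r$, and $\E(|Z|\mid\cG_n)\le\Psi|Z|_1$. Thus
\[
 \bigl|\E(\sN_n(t)\mid\cG_n)-nG(t)\bigr|_\infty\le(1+\Psi)r+\Psi\,|\sN_n(t)-nG(t)|_1 .
\]
Let $\eta>0$. By Lemma \ref{lem: uniform} there is $\Lambda$ such that the last norm is at most $\eta\,nG(t)$ whenever $nG(t)\ge\Lambda$. Otherwise it is at most $2\Lambda$. So $\omega(\lambda)\le(1+\Psi)r+2\Psi\Lambda+\Psi\eta\lambda$ for all $\lambda$, which proves Property $\mathfrak E$.

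If Property $\mathfrak H$ fails, we apply Lemma \ref{lem: necessity}. If it holds, fix an integer $j>\beta p$. As in \cite[Section 2.1]{KS20}, we use that among $jr$ exceedance times there are $j$ with mutual distances at least $r$. This gives
\[
 \mu(\sM_n^{jr}>t)\le(\Psi\,nG(t))^j .
\]
By \eqref{eq: tail integral}, $|\sM_n^{jr}|_p=O(nH(1/n))$. So statement \ref{it: b} of Theorem \ref{thm: all} holds, and with it \ref{it: c}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: kappa}}\label{sec: kappa}

Let $\Upsilon(n,t,j,\ell)$ be the event that $X_k>t$ for $j$ indices $k\le n$ with mutual distances at least $\ell$. For a fixed choice of indices we apply \eqref{eq: exp} repeatedly, each time to the smallest remaining index. There are at most $n^j$ choices, so
\begin{equation}\label{eq: separated}
 \mu(\Upsilon(n,t,j,\ell))\le\bigl(nG(t)+nK\theta^\ell\bigr)^j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: kappa}]
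Property $\mathfrak E$ holds with bounded $\omega$. By Theorem \ref{thm: all} it remains to decide whether the moment bound in \ref{it: b} holds.

Let $p<p'<\kappa$. Choose $m$ such that $\mu(\sN_{\ell_t}(t)\ge m)\le t^{-p'}$ for all large $t$, and fix an integer $j>\beta p$. Suppose that $\sN_n(t)\ge jm$, and that none of the windows $\{k,\dots,k+\ell_t-1\}$ with $k\le n$ contains $m$ exceedances of $t$. Selecting every $m$th exceedance then shows that $\Upsilon(n,t,j,\ell_t)$ occurs. Hence, for large $n$ and all $t\ge n$,
\[
 \mu(\sM_n^{jm}>t)\le(2nG(t))^j+(2tK\theta^{\ell_t})^j+nt^{-p'}\le(2nG(t))^j+2nt^{-p'},
\]
because $\theta^{\ell_t}$ decays faster than any power of $t$. We integrate against $pt^{p-1}\dd t$ over $t\ge\max\{n,a_n\}$ and use \eqref{eq: tail integral}. This gives
\[
 |\sM_n^{jm}|_p^p\le n^p+C(nH(1/n))^p+Cn .
\]
Since $p\ge1$ and $H(1/n)\ge H(u_0)>0$ for large $n$, the moment bound holds.

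Now let $\kappa<p'<p$ and let $m$ be arbitrary. There are arbitrarily large $t$ with $\mu(\sN_{\ell_t}(t)\ge m)\ge t^{-p'}$. For $n=\ell_t$ this gives $|\sM_n^m|_p^p\ge t^{p-p'}$. But by \eqref{eq: growth}, $nH(1/n)\le Cn^{\beta+1}$ is bounded by a power of $\log t$. So the moment bound fails for every $m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: circle}}\label{sec: circle}

We use the following classical facts on $\mathcal C^2$ expanding circle maps, see \cite[Chapters 2 and 3]{Ba}. The measure $\mu$ is mixing, its density is Lipschitz and strictly positive, and $\widehat T$ has a spectral gap on the algebra of functions of bounded variation. Put $D\coloneqq\max|T'|$.

\begin{proof}[Proof of Theorem \ref{thm: circle}]
The function $\chi$ is convex on each of the $q$ open arcs between consecutive poles. So, up to a finite set, $\{\chi>t\}$ consists of at most $q$ arcs, and $\chi\one_{\{\chi\le t\}}$ has variation at most $4qt$. This gives Property $\mathfrak D$. For large $t$, $G(t)$ is comparable to $t^{-\min_i\alpha_i}$, so Property $\mathfrak H$ holds by Remark \ref{rem: tails}. The same applies to each $\chi_i\coloneqq\dist(\cdot,z_i)^{-1/\alpha_i}$. If $\sN_n^{(i)}$ denotes the exceedance count of $\chi_i$, then almost everywhere
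\begin{equation}\label{eq: compare}
 \max_i\sN_n^{(i)}(t)\le\sN_n(t)\le\sum_{i=1}^q\sN_n^{(i)}(t/q).
\end{equation}

\emph{Lower bound for $\kappa$}: By \eqref{eq: compare},
\[
 \mu(\sN_{\ell_t}(t)\ge qm)\le\sum_{i=1}^q\mu\bigl(\sN_{\ell_t}^{(i)}(t/q)\ge m\bigr).
\]
The $i$th count records the visits to the ball of radius $\rho\coloneqq(t/q)^{-\alpha_i}$ about $z_i$. So the $i$th summand is always at most $C\ell_t\,t^{-\alpha_i}$. Suppose that $z_i$ is Diophantine with constant $a$. If $x$ and $T^kx$, $k\ge1$, both lie in the ball, then
\[
 e^{-ak}\le\dist(T^kz_i,z_i)\le(D^k+1)\rho\le(2D)^k\rho .
\]
For large $t$, any two visits are therefore at least $c\log t$ steps apart. By \eqref{eq: separated}, applied to $\chi_i$, the $i$th summand is then at most
\[
 \bigl(\ell_t\,(Ct^{-\alpha_i}+K\theta^{c\log t})\bigr)^m\le t^{-c'm}
\]
for large $t$, with $c'>0$ independent of $m$. Letting $m\to\infty$ shows that $\kappa$ is at least the stated minimum.

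\emph{Upper bound for $\kappa$}: We extend the fixed point argument of \cite[Theorem 1.10]{KS20} to points that are almost periodic in the present sense. Suppose that $z_i$ is not Diophantine, and fix $m$. For every $a>0$ there is $k\in\N$ with $\dist(T^kz_i,z_i)<\rho\coloneqq e^{-ak}$. Let $\dist(x,z_i)<\rho$ and put $\rho_j\coloneqq\dist(T^{jk}x,z_i)$. Then $\rho_{j+1}\le D^k\rho_j+\rho$, so $\rho_j<(2D)^{jk}\rho$ by induction. Define $t$ by $t^{-\alpha_i}=(2D)^{mk}\rho$, that is,
\[
 \alpha_i\log t=k\,(a-m\log(2D)).
\]
As $a\to\infty$ we have $t\to\infty$ and $-\log\rho/\log t\to\alpha_i$, and eventually $\ell_t\ge\log t\ge mk$. The $m$ points $x,T^kx,\dots,T^{(m-1)k}x$ lie at distance less than $t^{-\alpha_i}$ from $z_i$. By \eqref{eq: compare},
\[
 \mu(\sN_{\ell_t}(t)\ge m)\ge\mu(\dist(\cdot,z_i)<\rho)\ge c\rho .
\]
So the lower limit in the definition of $\kappa$ is at most $\alpha_i$ for every $m$, and $\kappa\le\alpha_i$.

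For a single pole with $\alpha<1$ we obtain $\kappa=\infty$ if $z$ is Diophantine, and $\kappa=\alpha<1$ if it is not. The remaining assertions now follow from Theorem \ref{thm: kappa}.
\end{proof}

\subsection{Proof of the statements in Remark \ref{rem: circle}}\label{sec: remark}

\begin{proof}
The points that are not Diophantine form the set $\bigcap_{a\in\N}\bigcup_{k\in\N}U_{a,k}$, where
\[
 U_{a,k}\coloneqq\{z\colon\dist(T^kz,z)<e^{-ak}\}.
\]
This is a $G_\delta$ set containing the periodic points, which are dense. The map $z\mapsto T^kz-z$ has derivative of modulus at least $\min|T'|-1>0$, and it covers the circle at most $2D^k$ times. Hence $U_{a,k}$ consists of at most $2D^k$ arcs of length at most $Ce^{-ak}$. For every $s>0$ the sum $\sum_k2D^k(Ce^{-ak})^s$ tends to zero as $a\to\infty$. So the Hausdorff dimension is zero.

Finally, let $\chi=\dist(\cdot,z)^{-1/\alpha}$, fix $r$, and for small $\rho>0$ put
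\[
 A\coloneqq\{x\colon\dist(x,z)<\rho\},\qquad B\coloneqq\{x\colon|\dist(x,z)-\dist(T^rz,z)|<D^r\rho\}.
\]
Up to null sets, both belong to $\sigma(\chi)$. We have $A\subset T^{-r}B$ and $0<\mu(B)\le CD^r\rho$. Thus $\bm\psi(r)\ge1/\mu(B)-1$, which tends to infinity as $\rho\to0$.
\end{proof}

\end{document}
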